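\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{question}[subsection]{Question}

\newcommand{\wh}{\widehat}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZN}{\mathbb{Z}/N\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Additive structures in sumsets via magnification ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\dots,A_m$ be subsets of a compact Abelian group whose
densities have geometric mean $\alpha$. Sanders proved that for
$m\geq3$ the sumset $A_1+\dots+A_m$ contains a translate of a Bohr set
of rank $O(m^2\alpha^{-1/(m-2)})$ and controlled radius, and hence, in
$\ZN$, a long arithmetic progression. We give a short, self-contained
proof which also saves a factor of $m$.

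The idea is to measure the density of $A$ relative to a Bohr set $B$ by
Pl\"unnecke's ratio $\inf_{X\subset A}\mu(X+B)/\mu(X)$. This makes
regular Bohr sets and local Fourier analysis unnecessary.

A separate averaging argument handles $m=2$. It gives a progression of
length $\gg\alpha\exp(\frac14\sqrt{\alpha\log N})$, which strengthens
the theorem of Green that Sanders reproved in the same paper.
\end{abstract}

\maketitle

\section{Introduction}

The following question goes back to Bourgain \cite{B90} for two summands,
and to Freiman, Halberstam and Ruzsa \cite{FHR} for three.
\begin{question}
How long an arithmetic progression must there be in the sum of $m$ dense
subsets of $\ZN$?
\end{question}
Throughout, $\alpha$ is the geometric mean of the densities of the
summands and is assumed to be positive. The letters $c$ and $C$ denote
positive absolute constants, and all implied constants are absolute.
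For two summands Green \cite{G} proved the following.
\begin{theorem}[Green]\label{green}
If $A_1,A_2\subset\ZN$, then there is an arithmetic progression in
$A_1+A_2$ of length at least
$\exp(c((\alpha^2\log N)^{1/2}-\log\log N))$.
\end{theorem}
Sanders \cite[Theorem 1.4]{S08} reproved this with
$\log\alpha^{-1}\log\log N$ in place of $\log\log N$. The main new
estimate of his paper, \cite[Theorem 1.5]{S08}, concerns three or more
summands.
\begin{theorem}[Sanders]\label{sanders}
If $m\geq3$ and $A_1,\dots,A_m\subset\ZN$, then there is an arithmetic
progression in $A_1+\dots+A_m$ of length at least
$c\alpha^{Cm^3\alpha^{-1/(m-2)}}N^{cm^{-2}\alpha^{1/(m-2)}}$.
\end{theorem}
Our main purpose is to give a simpler proof of Theorem \ref{sanders} and
of the statement about Bohr sets which underlies it. We treat two
summands as well, so that all the sumset theorems of \cite{S08} are
covered.
\begin{theorem}\label{two}
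If $A_1,A_2\subset\ZN$, then there is an arithmetic progression in
$A_1+A_2$ of length at least $c\alpha\exp(\frac14(\alpha\log N)^{1/2})$.
\end{theorem}
\begin{theorem}\label{many}
If $m\geq3$ and $A_1,\dots,A_m\subset\ZN$, then there is an arithmetic
progression in $A_1+\dots+A_m$ of length at least
$\alpha^{Cm^2\alpha^{-1/(m-2)}}N^{cm^{-1}\alpha^{1/(m-2)}}$.
\end{theorem}
Theorem \ref{many} contains Theorem \ref{sanders}. Theorem \ref{green}
and Sanders's variant of it have content only when $\alpha^2\log N$ is
large. In that range the length in Theorem \ref{two} is at least
$\exp(\frac18(\alpha\log N)^{1/2})$, so both follow.

Much has been proved since \cite{S08}. Croot, \L aba and Sisask
\cite{CLS} found a short proof of Green's bound. By a longer argument
they also obtained an exponent with main term
$c(\alpha_1\log N/\log^3(2/\alpha_2))^{1/2}$, where $\alpha_i$ is the
density of $A_i$. Theorem \ref{two} removes the logarithmic factor when
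the densities are comparable, while their bound is better when the
densities are very unequal. For three summands, Henriot \cite{H} allowed
two of the sets to be much sparser. Bloom and Sisask \cite{BS},
following Kelley and Meka \cite{KM}, improved the exponent of $N$ for
$A+A+A$ to $c/\log^9(2/\alpha)$. For $2A-2A$, Sanders \cite{S12} found a
Bohr set of rank $O(\log^4(2/\alpha))$, and Fei \cite{F} and Hosseini,
Kelley and Lovett \cite{HKL} have recently lowered the exponent to $3$.

For fixed $m$ and small $\alpha$ these polylogarithmic bounds are far
stronger than ours. They rest on the almost-periodicity method of Croot
and Sisask \cite{CS} and on Chang's theorem \cite{C}, and for three
summands also on Bourgain's regular Bohr sets \cite{B99}. The proof of
Theorem \ref{sanders} in \cite{S08} uses regular Bohr sets too, together
with a telescoping expansion in balanced functions and separate
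$\ell^\infty$ and $\ell^2$ density increments. We need none of these.
Our proof keeps Sanders's iterative plan, but has a single kind of
increment, obtained from three short lemmas. Plancherel's theorem is the
deepest fact used.

\section{Bohr sets and arithmetic progressions}

Let $G$ be a compact Abelian group with Haar probability measure $\mu$
and dual group $\wh G$. Subsets of $G$ are assumed measurable. The
density of $A$ is $\mu(A)$, and $\chi_A$ is its indicator function. If
$\mu(X)>0$, then $\mu_X$ is the restriction of $\mu$ to $X$, normalized
to have mass $1$. The Fourier transforms of a function and of a measure
are $\wh f(\gamma)=\int f\overline\gamma\,d\mu$ and
$\wh\nu(\gamma)=\int\overline\gamma\,d\nu$.

For $z=e^{2\pi i\theta}$ with $|\theta|\leq1/2$ put $\|z\|=|\theta|$, so
that $4\|z\|\leq|1-z|\leq2\pi\|z\|$. For finite $\Gamma\subset\wh G$, the
\emph{Bohr set}
\[
B(\Gamma,\delta)=\{x\in G:\|\gamma(x)\|\leq\delta
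\text{ for every }\gamma\in\Gamma\}
\]
has \emph{rank} $|\Gamma|$ and \emph{radius} $\delta$. It is compact and
symmetric, and
$B(\Gamma,\delta)+B(\Gamma,\delta')\subset B(\Gamma,\delta+\delta')$.

The passage to progressions is Dirichlet's standard argument. We add one
character so that the terms are distinct even for composite $N$.
\begin{lemma}\label{dirichlet}
If $G=\ZN$, $|\Gamma|\leq d$ and $\delta\in(0,1]$, then
$B(\Gamma,\delta)$ contains an arithmetic progression with at least
$\delta N^{1/(d+1)}$ distinct terms.
\end{lemma}
\begin{proof}
We may assume $N\geq2$. Let $\Gamma'$ consist of $\Gamma$ and the
character $x\mapsto e^{2\pi ix/N}$. Choose $t\neq0$ to minimize
$r=\max_{\gamma\in\Gamma'}\|\gamma(t)\|$, and note that $0<r\leq1/2$.
The open cubes of side $r$ in the torus $(S^1)^{\Gamma'}$ centered at
the $N$ points $(\gamma(x))_{\gamma\in\Gamma'}$ are disjoint, so
$Nr^{d+1}\leq1$. The elements $kt$ with $0\leq k<\delta/r$ lie in
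$B(\Gamma,\delta)$. They are distinct because some character takes the
values $e^{\pm2\pi ikr}$ on them.
\end{proof}

Theorem \ref{many} is therefore a consequence of the next result, which
is our main theorem.
\begin{theorem}\label{main}
Let $m\geq3$ and let $A_1,\dots,A_m$ be subsets of a compact Abelian
group. Then $A_1+\dots+A_m$ contains a translate of some
$B(\Gamma,\delta)$ with $\delta\in(0,1]$,
\[
|\Gamma|\ll m\alpha^{-\frac1{m-2}}
\quad\text{and}\quad
\log\delta^{-1}\ll m^2\alpha^{-\frac1{m-2}}\log\alpha^{-1}.
\]
\end{theorem}
Sanders's version, \cite[Theorem 2.4]{S08}, has $m^2$ and $m^3$ in place
of $m$ and $m^2$.

Section \ref{tools} contains the three lemmas, and Section
\ref{mainproof} deduces Theorem \ref{main} from them. Section
\ref{twoproof} proves Theorem \ref{two} and is independent of both.

\section{Magnification ratios}\label{tools}

For $A\subset G$ of positive density and $W\subset G$ compact and
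non-empty, define
\[
K(A,W)=\inf\left\{\frac{\mu(X+W)}{\mu(X)}:
X\subset A\text{ compact},\ \mu(X)>0\right\}.
\]
This is Pl\"unnecke's magnification ratio \cite{Pl}. Working with a
subset $X$ which minimizes it is the idea behind Petridis's proof
\cite{Pe} of Pl\"unnecke's inequality, though we shall not need that
inequality. The ratio is unchanged by translating $A$ and does not
increase when $W$ shrinks. By inner regularity of $\mu$,
\[
1\leq K(A,W)\leq\mu(A)^{-1}.
\]
When $W$ is an open subgroup, $K(A,W)^{-1}$ is the greatest density of
$A$ on a coset of $W$. We use it as a substitute for that density when
$W$ is a Bohr set.

The first lemma says that the infimum is nearly attained by a set of
small diameter. We cut with a randomly placed box, as in the usual lower
bound for the size of a Bohr set \cite[Lemma 4.20]{TV}. Volumes of boxes
in a torus are known exactly, which is why regularity of Bohr sets plays
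no role.
\begin{lemma}[Cutting]\label{cut}
Suppose that $\mu(A)>0$, $d\geq\max\{|\Gamma|,1\}$,
$\epsilon,r\in(0,1]$ and $0<\delta\leq\epsilon r/(4d)$. Put
$B=B(\Gamma,\delta)$. Then some compact $X\subset A$ of positive measure
lies in a translate of $B(\Gamma,r)$ and satisfies
\[
\mu(X+B)\leq(1+\epsilon)K(A,B)\mu(X).
\]
\end{lemma}
\begin{proof}
Write $L=(1+\epsilon)K(A,B)$. Since
$(1+2\delta/r)^{|\Gamma|}\leq e^{\epsilon/2}<1+\epsilon$, there is a
compact $X_0\subset A$ with
\[
(r+2\delta)^{|\Gamma|}\mu(X_0+B)<Lr^{|\Gamma|}\mu(X_0).
\]
Choose $\theta\in(S^1)^\Gamma$ uniformly at random, and let $Q(s)$ be the
set of $x\in G$ with $\|\gamma(x)\overline{\theta_\gamma}\|\leq s/2$ for
every $\gamma\in\Gamma$. Each $x$ belongs to $Q(s)$ with probability
$\min\{s,1\}^{|\Gamma|}$. Comparing expectations, we find a $\theta$ for
which
\[
\mu\big((X_0+B)\cap Q(r+2\delta)\big)<L\,\mu\big(X_0\cap Q(r)\big).
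\]
Take $X=X_0\cap Q(r)$. It has positive measure because the inequality is
strict. Moreover $X+B\subset(X_0+B)\cap Q(r+2\delta)$ and
$X-X\subset B(\Gamma,r)$.
\end{proof}

The second lemma is a form of Bogolyubov's argument \cite{Bog} in which
bounds on the growth of sumsets replace densities.
\begin{lemma}[Finding a character]\label{bog}
Let $X_1,X_2$ be compact sets of positive measure, $\nu$ a probability
measure supported on a compact set $Y$, and $T$ a Bohr set. Suppose that
\[
\mu(X_1+X_2+Y)\leq L_1\mu(X_1),\qquad \mu(X_2+Y+T)\leq L_2\mu(X_2),
\]
and that $X_1+X_2+Y$ contains no translate of $T$. Then
\[
\eta:=\sup_{\gamma\in\wh G,\ t\in T}|\wh\nu(\gamma)|\,|1-\gamma(t)|
\geq(L_1L_2)^{-1/2}.
\]
\end{lemma}
\begin{proof}
Put $g=\chi_{X_2}*\nu$, $F=\chi_{X_1}*g$ and $Z=X_2+Y+T$. For $t\in T$
the function $g_t=g-g(\cdot+t)$ vanishes outside $Z$, and Plancherel's
theorem gives $\|g_t\|_2^2\leq\eta^2\mu(X_2)$.

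The function $F$ vanishes outside $X_1+X_2+Y$, so for each $x\in G$ there
is a $t\in T$ with $F(x+t)=0$. By the Cauchy--Schwarz inequality,
\[
F(x)^2=|\chi_{X_1}*g_t(x)|^2\leq\eta^2\mu(X_2)\,(\chi_{X_1}*\chi_Z)(x).
\]
Integrating, $\int F^2d\mu\leq\eta^2L_2\mu(X_1)\mu(X_2)^2$. A second
use of Cauchy--Schwarz gives
\[
\mu(X_1)^2\mu(X_2)^2=\Big(\int F\,d\mu\Big)^2
\leq L_1\mu(X_1)\int F^2d\mu
\leq\eta^2L_1L_2\,\mu(X_1)^2\mu(X_2)^2.\qedhere
\]
\end{proof}

The third lemma turns such a character into a smaller ratio, by testing
the definition of $K$ on level sets.
\begin{lemma}[Using a character]\label{inc}
Let $X\subset A$ be compact with $\mu(X)>0$, and let $\gamma\in\wh G$ and
$u\in G$. Suppose that $B,B'$ are Bohr sets with
$B'\cup(u+B')\subset B$, and that $|1-\gamma|\leq\epsilon$ on $B'$. Then
\[
K(A,B')\Big(1+\tfrac12|\wh{\mu_X}(\gamma)|\,|1-\gamma(u)|\Big)
\leq(1+\epsilon)\frac{\mu(X+B)}{\mu(X)}.
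\]
\end{lemma}
\begin{proof}
Let $h=\Re(\omega\gamma)$, with $|\omega|=1$ chosen so that
\[
\int\big(h(x)-h(x+u)\big)\,d\mu_X(x)=|\wh{\mu_X}(\gamma)|\,|1-\gamma(u)|.
\]
Let $(V,f)$ be either $(X,1+h)$ or $(X+u,1-h)$; in both cases $f\geq0$.
For $s>0$ the compact set $V_s=V\cap\{f\geq s\}$ lies in a translate of
$A$, and $V_s+B'\subset(X+B)\cap\{f+\epsilon\geq s\}$. Hence
\[
K(A,B')\,\mu(V_s)\leq\mu\big((X+B)\cap\{f+\epsilon\geq s\}\big).
\]
Integration over $s>0$ gives, in the two cases,
\begin{align*}
K(A,B')\int_X(1+h)\,d\mu&\leq\int_{X+B}(1+h+\epsilon)\,d\mu,\\
K(A,B')\int_{X+u}(1-h)\,d\mu&\leq\int_{X+B}(1-h+\epsilon)\,d\mu.
\end{align*}
Add these and divide by $2\mu(X)$.
\end{proof}

\section{Proof of Theorem \ref{two}}\label{twoproof}

In the model group $\mathbb F_2^n$, Sanders \cite{S11} passes repeatedly
to a hyperplane on which the complement of $A+A$ is sparser by a factor
of about $1-\alpha$. The indicator of the final subspace is proportional
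to a product $\prod_j(1+\gamma_j)$. In a general group we use a damped
product, which varies slowly along a Bohr set, and we choose all of its
factors at once at random. Sampling characters according to the size of
the Fourier coefficients is the device of \cite{CLS}. Related uses of
Riesz products and of sampled exponential weights appear in
\cite{L,HKL}.

\begin{proposition}\label{riesz}
Let $G$ be finite, $A_1,A_2\subset G$, and $d$ a positive integer. There
is a set $\Gamma$ of at most $d$ characters such that $A_1+A_2$ contains
a translate of every $P\subset B(\Gamma,1/(2\pi d))$ with
$|P|<e^{-1}(1+\alpha/2)^d$.
\end{proposition}
\begin{proof}
Put $F=\chi_{A_1}*\chi_{A_2}$, $S=G\setminus(A_1+A_2)$ and
$M=(1+\alpha/2)^d$. Then $\int F\,d\mu=\alpha^2$, and
$\sigma:=\sum_\gamma|\wh F(\gamma)|\leq\alpha$ by Cauchy--Schwarz and
Plancherel. Choose $\gamma_1,\dots,\gamma_d$ independently, each equal to
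$\gamma$ with probability $|\wh F(\gamma)|/\sigma$, and set
\[
h_j=\Re\bigg(\frac{\wh F(\gamma_j)}{|\wh F(\gamma_j)|}\gamma_j\bigg),
\qquad w=\prod_{j=1}^d\Big(1+\frac{h_j}2\Big)>0.
\]
By Fourier inversion and independence,
$\E w(x)=(1+F(x)/(2\sigma))^d$. This equals $1$ on $S$, and its integral
over $G$ is at least $M$ by Jensen's inequality. So we can fix an outcome
with $\int w\,d\mu\geq M\int_Sw\,d\mu$. Let
$\Gamma=\{\gamma_1,\dots,\gamma_d\}$.

For $t\in B(\Gamma,1/(2\pi d))$ we have $|h_j(x)-h_j(x+t)|\leq1/d$. Each
factor of $w$ is at least $1/2$, so
$w(x)\leq(1+1/d)^dw(x+t)\leq e\,w(x+t)$. If $P$ lies in this Bohr set and
every translate of $P$ meets $S$, then
\[
\int w\,d\mu\leq\sum_{t\in P}\int\chi_S(x+t)w(x)\,d\mu(x)
\leq e|P|\int_Sw\,d\mu\leq\frac{e|P|}{M}\int w\,d\mu,
\]
and so $|P|\geq M/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We may assume $N\geq3$. Put $s=(\alpha\log N)^{1/2}$ and
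$d=\lceil s/\alpha\rceil$. As $s/\alpha\geq1$, we have
$d+1\leq3s/\alpha$, and hence $N^{1/(d+1)}\geq e^{s/3}$. Also
$(1+\alpha/2)^d\geq e^{\alpha d/3}\geq e^{s/3}$. It is enough to find a
progression of length at least
\[
\ell:=\frac{e^{s/3}}{2\pi d}\geq\frac{\alpha e^{s/3}}{6\pi s}
\gg\alpha e^{s/4},
\]
and we may assume $\ell>1$. By Lemma \ref{dirichlet}, the Bohr set in
Proposition \ref{riesz} contains a progression $P$ of length
$\lceil\ell\rceil$. Since $|P|<2\ell<e^{-1}e^{s/3}$, a translate of $P$
lies in $A_1+A_2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

In a vector space over $\mathbb F_2$, Sanders's plan runs as follows.
Given a subspace, restrict each $A_i$ to the coset on which it is
densest. If the sum of the pieces is not a whole coset, then Plancherel's
theorem, applied to the two densest pieces, shows that the convolution of
the others has a large non-trivial Fourier coefficient. Passing to the
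kernel of that character raises the geometric mean of the densities. In
a general group these three steps are carried out by Lemmas \ref{cut},
\ref{bog} and \ref{inc} respectively. As in \cite{B99,S08}, the pieces
are taken at different scales.

Fix $A_1,\dots,A_m$, write $n=m-2$, and define
\[
K(\Gamma,\delta)=\Big(\prod_{i=1}^mK(A_i,B(\Gamma,\delta))\Big)^{1/m},
\qquad\text{so that}\quad 1\leq K(\Gamma,\delta)\leq\alpha^{-1}.
\]

\begin{lemma}[Iteration lemma]\label{iter}
Suppose that $d\geq\max\{|\Gamma|,1\}$ and $\delta\in(0,1]$. Put
\[
K=K(\Gamma,\delta),\qquad\epsilon=\frac{K^{-1/n}}{100},\qquad
\kappa=\frac{\alpha}{400dm}.
\]
Then either
\begin{enumerate}
\item $A_1+\dots+A_m$ contains a translate of $B(\Gamma,\kappa^3\delta)$;
or
\item some $\gamma\in\wh G$ satisfies
$K(\Gamma\cup\{\gamma\},\kappa^3\delta)\leq K/(1+\epsilon)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the first alternative fails. Write
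$B_j=B(\Gamma,\kappa^j\delta)$ and $K_i=K(A_i,B_0)$. Relabel so that
$K_1$ and $K_2$ are the two smallest of the $K_i$; then $K_1K_2\leq K^2$.
Since $\epsilon\geq\alpha/100$, we have $\kappa\leq\epsilon/(4dm)$.

\emph{The pieces.} After translating the $A_i$, we can find compact sets
$X_i\subset A_i$ of positive measure such that
\begin{align*}
\mu(X_1+B_0)&\leq(1+\epsilon)K_1\mu(X_1),\\
\mu(X_2+B_1)&\leq(1+\epsilon)K_2\mu(X_2),
&X_2&\subset B(\Gamma,\delta/m),\\
\mu(X_i+B_2)&\leq(1+\epsilon)K_i\mu(X_i),
&X_i&\subset B(\Gamma,\kappa\delta/m)\quad(3\leq i\leq m).
\end{align*}
Here $X_1$ comes from the definition of $K_1$, and the others come from
Lemma \ref{cut} and the bound $K(A_i,B_j)\leq K_i$.

\emph{The character.} Put $Y=X_3+\dots+X_m$ and
$\nu=\mu_{X_3}*\dots*\mu_{X_m}$. Adding radii shows that
$X_2+Y\subset B_0$ and $Y+B_3\subset B_1$. Thus Lemma \ref{bog} applies
with $T=B_3$ and $L_i=(1+\epsilon)K_i$. As $(L_1L_2)^{1/2}<2K$, there are
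$\gamma\in\wh G$ and $t\in B_3$ with
$|\wh\nu(\gamma)|\,|1-\gamma(t)|\geq1/(2K)$. In particular
\[
\prod_{i=3}^m|\wh{\mu_{X_i}}(\gamma)|\geq\frac1{4K}
\qquad\text{and}\qquad
\|\gamma(t)\|\geq\frac{\alpha}{4\pi}.
\]
Let $u=kt$, where $k=\lfloor1/(2\|\gamma(t)\|)\rfloor$. Then
$1\leq k\leq2\pi/\alpha$ and $1/4\leq k\|\gamma(t)\|\leq1/2$, so
$|1-\gamma(u)|\geq1$.

\emph{The increment.} Put $B'=B(\Gamma\cup\{\gamma\},\kappa^3\delta)$.
Since $(k+1)\kappa\leq1$, both $B'$ and $u+B'$ lie in $B_2$. On $B'$ we
have $|1-\gamma|\leq2\pi\kappa\leq\epsilon$. So Lemma \ref{inc} gives
\begin{equation}\label{gain}
K(A_i,B')\Big(1+\tfrac12|\wh{\mu_{X_i}}(\gamma)|\Big)
\leq(1+\epsilon)^2K_i\qquad(3\leq i\leq m).
\end{equation}
By convexity of $x\mapsto\log(1+e^x)$, and because $\epsilon\leq1/100$,
\[
\prod_{i=3}^m\Big(1+\tfrac12|\wh{\mu_{X_i}}(\gamma)|\Big)
\geq\Big(1+\tfrac12(4K)^{-1/n}\Big)^n
\geq(1+12\epsilon)^n\geq(1+\epsilon)^{5n}.
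\]
Multiply together the inequalities \eqref{gain} and the bounds
$K(A_i,B')\leq K_i$ for $i=1,2$. This yields
\[
\prod_{i=1}^mK(A_i,B')\leq(1+\epsilon)^{-3n}K^m,
\]
and the second alternative follows because $3n\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\alpha>1/2$, then the two largest densities add up to more than $1$.
The sumset is then $G$, and we take $\Gamma=\emptyset$ and $\delta=1$.
So assume $\alpha\leq1/2$, and set
\[
d=\lceil200n\alpha^{-1/n}\rceil,\qquad\kappa=\frac{\alpha}{400dm}.
\]
Start with $\Gamma_0=\emptyset$. For $j=0,1,\dots,d-1$ apply Lemma
\ref{iter} to $\Gamma_j$ with radius $\kappa^{3j}$. Stop if the first
alternative holds, and otherwise put $\Gamma_{j+1}=\Gamma_j\cup\{\gamma\}$.

The numbers $R_j=K(\Gamma_j,\kappa^{3j})^{1/n}$ lie in
$[1,\alpha^{-1/n}]$. If we do not stop at step $j$, then, with
$\epsilon=1/(100R_j)$,
\[
R_{j+1}\leq R_j(1+\epsilon)^{-1/n}
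\leq R_j\Big(1-\frac{\epsilon}{2n}\Big)=R_j-\frac1{200n}.
\]
This cannot happen $d$ times, so we stop at some $j<d$. Then
$A_1+\dots+A_m$ contains a translate of $B(\Gamma_j,\delta)$ with
$\delta=\kappa^{3d}$. Finally $|\Gamma_j|<d\ll m\alpha^{-1/n}$ and, since
$\alpha\leq1/2$,
\[
\log\delta^{-1}=3d\log\kappa^{-1}\ll m\alpha^{-1/n}\log(m/\alpha)
\ll m^2\alpha^{-1/n}\log\alpha^{-1}.\qedhere
\]
\end{proof}

\end{document}
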